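\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rl}{R_\lambda}
\newcommand{\Si}{\operatorname{Si}}

\title{Exact Lower Bounds on the Effect of Decay\\ on Longitudinal Structure Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Karman-Howarth-Kolmogorov relation is used to find how closely decaying turbulence can obey the 4/5 law, and what this implies for structure functions of higher order. For every unforced Leray--Hopf solution in a periodic box, the accumulated relative error $\Delta$ of the law, at any scale, is at least the normalized second-order structure function at the Taylor microscale. For a regularly decaying flow this bound is attained up to a constant factor. It follows, without closure or scaling assumptions, that $\cF_4\Delta^3\Rl^2\ge36(1-\Delta)^2$, where $\cF_4$ is the flatness. A rate $\Delta\sim\Rl^{-\gamma}$ requires $\zeta_2\ge\gamma$ and $\zeta_n\le1+(n-3)(1-\gamma)$ for $n\ge4$. Large-scale forcing gives $\gamma\ge1$, so a decaying flow can match a forced one only if $\zeta_n\le1$ for all $n\ge4$. An exact solution shows that the known sufficient condition for the 4/5 law in forced flows fails in decay. Whether the asymptotic exponents of the two kinds of flow coincide is not decided.
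\end{abstract}

\noindent{\small KEYWORDS: Karman-Howarth-Kolmogorov equation, non-stationarity, structure functions, flatness, Taylor microscale}

\section{Introduction}

Longitudinal structure functions are the usual means of measuring intermittency, and the third-order one tells us where to measure it. A range of scales is accepted as inertial when Kolmogorov's 4/5 law~\cite{k41,my} holds there with a small error. A real flow has a finite Reynolds number and is either stirred or left to decay, so this error has to be understood before the scaling exponents $\zeta_n$ can be trusted.

Fukayama, Oyamada, Nakano, Gotoh and Yamamoto~\cite{fongy} compared the two situations by direct simulation at $\Rl=70$ to $125$. Using extended self-similarity~\cite{ess}, they found that in decaying turbulence $\zeta_n$ was smaller for $n\ge4$ and slightly larger for $n=2$. As one possible cause they proposed the non-stationary term of the Karman-Howarth-Kolmogorov (KHK) relation. They left open how its effect depends on the order.

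The size of this term has since been studied with assumed scaling forms, matched asymptotics and spectral closures~\cite{qian,lindborg,mtw,lundgren,ab,tsc}. With Kolmogorov scaling the error of the 4/5 law falls as $\Rl^{-2/3}$ in decaying flows and as $\Rl^{-6/5}$ in forced ones. The closest work to ours is that of Lundgren~\cite{lundgren}, whose expansions place the smallest error in decay at the Taylor microscale $\lambda$. Obligado and Vassilicos~\cite{ov} confirmed this with wind-tunnel data. They argued from the same expansions that the upper inertial range never reaches equilibrium. These conclusions rest on an assumed form of the second-order structure function.

The rigorous results give sufficient conditions for the law. For stationary white-noise forcing it is enough that $\lambda$ be small compared with the forcing scale~\cite{bcpw}. For time-dependent flows, the law has been derived from regularity or compactness assumptions~\cite{hpzz,drivas26}. We know of no rigorous bound that limits, from below, the error in decaying flows. Three questions therefore remain: (1) how small this error can be, (2) how it is tied to the higher-order structure functions, and (3) whether decaying and forced flows can be shown to differ without assuming a scaling law.

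In this paper we answer these questions from the Navier-Stokes equations. The energy that crosses a scale is dissipated only later~\cite{cardesa}, and meanwhile it is stored in the smaller scales. In a decaying flow the whole store must eventually be spent, and it appears as an error in the 4/5 law. The store cannot be small, because it has to carry the flux. Bounding a flux by the energy in the small scales is an old idea~\cite{sf}, and so is the use of H\"older's inequality for moments~\cite{frisch}. What is new here is the resulting lower bound, valid at all scales with explicit constants, and its consequences.

Section 2 defines the averages, and section 3 collects the kinematic inequalities. The lower bound is proved in section 4 and compared with the forced case. Section 5 carries it to all orders, and section 6 draws the consequences for the exponents. The appendices contain the energy budget for weak solutions, the proof of the kinematic inequalities, and an exact decaying solution.

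\section{Averaging Procedure}

We consider incompressible flows of zero mean in a periodic cube, with viscosity $\nu>0$. A \emph{decaying flow} is an ensemble of unforced Leray--Hopf solutions for which the initial $L^2$ norm has a finite third moment. A single solution is allowed, and smoothness is not required.

Let $u_r$ be the longitudinal velocity increment over a distance $r$. The bracket $\av{\cdot}$ averages over position, over the direction of the separation, and over the ensemble. We write
\[
D_{LL}=\av{u_r^2},\qquad D_{LLL}=\av{u_r^3},\qquad S_n=\av{|u_r|^n}.
\]
The energy is $E(t)=\frac12\av{|\boldsymbol u|^2}=\sum_{\boldsymbol k}E_{\boldsymbol k}$.

Choose a time $t_0$ with $E_0=E(t_0)>0$, and any $T$ such that $E(t_0+T)\le E_0/2$. The natural choice of $T$ is the half-life of the energy. We define
\begin{equation}
u'^2=\tfrac23E_0,\quad \eps_0=\frac{E_0}{2T},\quad \lambda^2=\frac{15\nu u'^2}{\eps_0}=20\nu T,\quad \Rl=\frac{u'\lambda}{\nu},\quad L=\frac{u'^3}{\eps_0},
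\label{defs}
\end{equation}
so that $\lambda/L=15/\Rl$. For a smooth flow with half-life $T$, $\eps_0$ is the mean dissipation rate in the window $[t_0,t_0+T]$.

The moments are pooled over separations up to $\ell$, and then over the window:
\begin{equation}
\bar S_n(\ell,t)=\frac1\ell\int_0^\ell S_n(r,t)\dd r,\qquad
\cS_n(\ell)=\frac1T\int_{t_0}^{t_0+T}\bar S_n(\ell,t)\dd t,\qquad
\cF_n=\frac{\cS_n}{\cS_2^{n/2}} .
\end{equation}
Pooling does not change the exponent of a power law. Unpooled quantities are treated in \S5.2.

\section{Isotropy}

The flow need not be isotropic. Our average is the average over all translated, rotated and reflected copies of the flow, and so the isotropic formulae of ref.~\cite{my} hold for it exactly~\cite{nt}. In particular,
\begin{equation}
D_{LTT}=\frac16\frac{\partial}{\partial r}(rD_{LLL}),\qquad
D_{LL}(r)=\frac43\sum_{\boldsymbol k}E_{\boldsymbol k}\,g(kr),\qquad g(x)=1-\frac{3j_1(x)}{x}.
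\label{iso}
\end{equation}
Here $D_{LTT}$ is the mixed third moment with one transverse component squared, and $j_m$ is the spherical Bessel function.

We put $H(x)=10g(x)/x^2$ and define the energy stored below the scale $\ell$ by
\begin{equation}
W(\ell)=\sum_{\boldsymbol k}E_{\boldsymbol k}[1-H(k\ell)]=\frac52\int_0^1D_{LL}(\ell y)\,y(1-y^3)\dd y .
\label{W}
\end{equation}
The function $D_{LL}$ need not increase with $r$. The following facts, proved in Appendix B together with the second form of (\ref{W}), take the place of monotonicity.

\begin{lemma}
We have $0\le g\le1.1$ and $0\le1-H(x)\le\min(1,x^2/28)$. For every solenoidal field of finite energy, $\bar S_2(\ell)$ is nondecreasing, $D_{LL}(\ell)/\ell^2$ and $\bar S_2(\ell)/\ell^2$ are nonincreasing, and
\begin{equation}
\tfrac13D_{LL}\le\bar S_2\le D_{LL},\qquad \tfrac34\bar S_2\le W\le\tfrac65\bar S_2 .
\label{kin}
\end{equation}
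\end{lemma}

\section{The Karman-Howarth-Kolmogorov Equation}

For a smooth decaying flow with dissipation rate $\eps=-\mathrm dE/\mathrm dt$, the KHK relation reads
\begin{equation}
D_{LLL}=-\frac45\eps r+6\nu\frac{\partial D_{LL}}{\partial r}-\frac3{r^4}\int_0^r\frac{\partial D_{LL}}{\partial t}r'^4\dd r' .
\label{khk}
\end{equation}
Neither correction has a definite sign. Both acquire one after integration over scale and time. We therefore introduce the flux
\begin{equation}
\Pi(\ell,t)=-\frac5{2\ell^2}\int_0^\ell D_{LLL}(r,t)\dd r ,
\end{equation}
which equals $\eps$ if $D_{LLL}=-\frac45\eps r$. Appendix A shows that every decaying flow, smooth or not, satisfies
\begin{equation}
\frac{\mathrm d}{\mathrm dt}\,(E-W)=-\Pi-\frac{15\nu}{\ell^2}D_{LL}(\ell),
\label{budget}
\end{equation}
and that $E-W\to0$ as $t\to\infty$.

\subsection{Decaying turbulence}

We measure the error of the 4/5 law by
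\begin{equation}
\Delta(\ell)=\frac1{\eps_0T}\,\sup_{s\ge t_0}\Big|E(s)-\int_s^\infty\Pi(\ell,t)\dd t\Big| .
\label{Delta}
\end{equation}
For a smooth flow the quantity between the bars is $\int_s^\infty(\eps-\Pi)\dd t$. Thus $\Delta\le2\delta$ if $\Pi$ stays within a fraction $\delta$ of $\eps$ after $t_0$.

\begin{theorem}
For every decaying flow, every window and every $\ell>0$,
\begin{align}
\Delta(\ell)&\ge\max\Big(1,\frac{\lambda^2}{\ell^2}\Big)\frac{\cS_2(\ell)}{u'^2}\ \ge\ \frac{\cS_2(\lambda)}{u'^2},\label{main}\\
\cS_3(\ell)&\ge\tfrac25\,[1-\Delta(\ell)]\,\eps_0\ell .\label{third}
\end{align}
Conversely, suppose that $\sup_{t\ge t_0}\bar S_2(\lambda,t)$ and $T^{-1}\int_{t_0}^\infty\bar S_2(\lambda,t)\dd t$ are both at most $\kappa\,\cS_2(\lambda)$. Then
\begin{equation}
\Delta(\lambda)\le5\kappa\,\cS_2(\lambda)/u'^2 .
\label{upper}
\end{equation}
\end{theorem}

\begin{proof}
Integration of (\ref{budget}) from $s$ to infinity gives
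\begin{equation}
E(s)-\int_s^\infty\Pi\dd t=W(\ell,s)+\frac{15\nu}{\ell^2}\int_s^\infty D_{LL}(\ell,t)\dd t .
\label{identity}
\end{equation}
Both terms on the right are nonnegative. For $s\ge t_0$ each is therefore at most $\eps_0T\Delta=\frac34u'^2\Delta$.

By (\ref{kin}), the first term gives
\begin{equation}
\bar S_2(\ell,s)\le u'^2\Delta(\ell)\qquad\text{for all }s\ge t_0,
\label{equi}
\end{equation}
and hence $\cS_2(\ell)\le u'^2\Delta$. The second term at $s=t_0$ is at least $15\nu T\cS_2/\ell^2=\frac34(\lambda/\ell)^2\cS_2$. This proves the first inequality in (\ref{main}). The second follows from the Lemma, using the monotonicity of $\bar S_2$ when $\ell\ge\lambda$ and that of $\bar S_2/\ell^2$ when $\ell\le\lambda$.

Subtracting (\ref{identity}) at $s=t_0+T$ from its value at $s=t_0$, we find
\[
\int_{t_0}^{t_0+T}\Pi\dd t\ge E_0-E(t_0+T)-\eps_0T\Delta\ge(1-\Delta)\eps_0T .
\]
Since $\Pi\le5\bar S_3/2\ell$, this proves (\ref{third}).

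Finally, put $\ell=\lambda$ in (\ref{identity}) and use $W\le\frac65\bar S_2$ and $D_{LL}\le3\bar S_2$. The right-hand side is then at most $(\frac65+\frac94)\kappa\cS_2(\lambda)$. Division by $\frac34u'^2$ gives (\ref{upper}).
\end{proof}

We call the decay \emph{regular} if $\kappa$ stays bounded as $\Rl\to\infty$. For such flows the Taylor microscale minimizes the error up to the factor $5\kappa$, whatever the spectrum may be. This is Lundgren's conclusion without his scaling hypothesis.

Equation (\ref{equi}) is also a converse to the known sufficient conditions. If the 4/5 law holds accurately at a small scale, the velocity increments below that scale must be small in mean square at all later times. Regularity was previously deduced from the 4/5 law under an additional hypothesis on the alignment of the increments~\cite{drivas22}. At second order, decaying flows need no such hypothesis.

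The bound is not an artifact of the final period of decay. Consider a run of finite length from large-scale initial data, as in ref.~\cite{fongy}. Put $t_0=0$, $k_0^2=\sum k^2E_{\boldsymbol k}(0)/E_0$, and
\[
\Delta_0(\ell)=\frac1{\eps_0T}\sup_{0\le s\le T}\Big|E_0-E(s)-\int_0^s\Pi\dd t\Big| .
\]
The Lemma gives $D_{LL}\le4W$ and $W(\ell,0)\le E_0k_0^2\ell^2/28$. By (\ref{budget}),
\[
W(\ell,s)\le\frac{E_0k_0^2\ell^2}{28}+\frac{E_0\Delta_0}{2}+\frac{60\nu}{\ell^2}\int_0^sW\dd t\qquad(0\le s\le T).
\]
Gronwall's inequality and (\ref{kin}) then yield
\begin{equation}
\Delta_0(\ell)+\frac{k_0^2\ell^2}{14}\ge\exp\Big(-\frac{3\lambda^2}{\ell^2}\Big)\frac{\cS_2(\ell)}{u'^2}.
\label{finite}
\end{equation}
Equation (\ref{third}) holds with $\Delta_0$ in place of $\Delta$, directly from the definition of $\Delta_0$. For $\ell\ge\lambda$ the finite run thus obeys the same bounds, apart from a constant factor and a term of order $(k_0\ell)^2$.

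\subsection{Forced turbulence}

For comparison we recall the forced case, for which we claim no novelty. The estimate is essentially that of ref.~\cite{bcpw}; see also ref.~\cite{lvc}.

Let a stationary flow be driven by white noise that feeds the mode $\boldsymbol k$ at the rate $I_{\boldsymbol k}\ge0$. Put $\eps=\sum I_{\boldsymbol k}$ and $k_e^2=\sum k^2I_{\boldsymbol k}/\eps$, and form $\lambda$, $\Rl$ and $L$ with $\eps$ and the stationary energy. The input $\sum HI_{\boldsymbol k}$ is added to the right of (\ref{budget}), and the left vanishes. The Lemma gives
\[
0\le1-\frac\Pi\eps=\frac{15\nu D_{LL}}{\eps\ell^2}+\frac1\eps\sum_{\boldsymbol k}I_{\boldsymbol k}[1-H(k\ell)]\le2.2\frac{\lambda^2}{\ell^2}+\frac{k_e^2\ell^2}{28}.
\]
The best choice of $\ell$ makes the error at most
\begin{equation}
0.6\,k_e\lambda=9\,k_eL/\Rl .
\label{forced}
\end{equation}
The stored energy does not enter this bound.

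\subsection{Comparison}

By (\ref{forced}), a forced flow obeys the 4/5 law at some scale as soon as $k_e\lambda\to0$. The corresponding statement for decay is false.

\begin{theorem}
Consider the decaying flow with initial velocity $(\sin y,\,0,\,A\cos x)$ in the box of side $2\pi$, with $A\ge2$ fixed, $t_0=0$ and $T$ the half-life. As $\nu\to0$ we have $\lambda=O(\nu^{1/3})$ and $\Rl\to\infty$. Nevertheless
\[
\liminf_{\nu\to0}\ \inf_{\ell>0}\Delta(\ell)\ge c,
\]
with $c>0$ independent of $A$.
\end{theorem}

The proof is in Appendix C. The horizontal shear decays by viscosity alone, but its share of the energy vanishes as $A\to\infty$, while $c$ does not. The failure is due to the vertical velocity, whose energy is stored near the Taylor scale.

\section{Longitudinal Structure Functions}

Theorem 1 bounds the second moment from above and the third from below. Together these bounds force the higher moments to be large when the error is small.

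\subsection{Averages over the window}

\begin{theorem}
Take any decaying flow, any window, and any $\ell$ with $\Delta=\Delta(\ell)<1$. For every real $n\ge3$,
\begin{equation}
\max\Big(\frac\ell\lambda,\frac{\lambda^2}{\ell^2}\Big)\le Q_n\equiv\frac{\Rl\,\Delta^{3/2}\,\cF_n^{1/(n-2)}}{6(1-\Delta)},
\label{Q}
\end{equation}
and equivalently
\begin{equation}
\Delta^{n-3}\,\frac{\cS_n}{u'^n}\ge\Big[\frac25(1-\Delta)\frac\ell L\Big]^{n-2}\max\Big(1,\frac\lambda\ell\Big)^{2(n-3)}
\label{moment}
\end{equation}
when the normalization is by $u'$ rather than by $\cS_2$, in the sense that both follow from the same H\"older inequality. In particular,
\begin{equation}
\cF_4\,\Delta^3\Rl^2\ge36\,(1-\Delta)^2 .
\label{36}
\end{equation}
If $|\boldsymbol u|\le U$ throughout the window, then also
\begin{equation}
\frac{\Delta}{1-\Delta}\ge\frac{3u'}{U\Rl}\max\Big(\frac\ell\lambda,\frac\lambda\ell\Big).
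\label{bounded}
\end{equation}
\end{theorem}

\begin{proof}
Put $x=\ell/\lambda$. Since $\eps_0\lambda=15u'^3/\Rl$, Theorem 1 reads
\[
\cS_2\le\Delta u'^2\min(1,x^2),\qquad
\cS_3\ge\frac25(1-\Delta)u'^3\frac\ell L=\frac{6(1-\Delta)u'^3x}{\Rl}.
\]
The $\cS_n$ are moments of $|u_r|$ under a single probability measure. H\"older's inequality therefore gives
\[
\cS_3\le\cS_2^{(n-3)/(n-2)}\cS_n^{1/(n-2)}=\cS_2^{3/2}\cF_n^{1/(n-2)} .
\]
Inserting the two bounds in the last form gives (\ref{Q}), and in the middle form gives (\ref{moment}). Equation (\ref{36}) states that $Q_4\ge1$, which follows from (\ref{Q}). For (\ref{bounded}) we use $\cS_3\le2U\cS_2$ instead.
\end{proof}

Thus the error cannot fall faster than $\Rl^{-2/3}$ if the flatness stays bounded. It cannot fall faster than $\Rl^{-1}$ if $U/u'$ stays bounded, however intermittent the increments are.

Equation (\ref{Q}) also confines the inertial range. Given an accuracy and an upper bound on the flatness, all admissible scales lie in
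\begin{equation}
\lambda\,Q_4^{-1/2}\le\ell\le\lambda\,Q_4 .
\end{equation}
The upper limit can be rewritten as
\begin{equation}
\frac{\Delta^3}{(1-\Delta)^2}\ge\frac{4}{25\,\cF_4}\Big(\frac\ell L\Big)^2 ,
\end{equation}
in which the viscosity does not appear. At a fixed $\ell/L$ and with bounded flatness, the error therefore persists at all Reynolds numbers. This establishes the non-equilibrium of the upper inertial range that was inferred in ref.~\cite{ov}.

\subsection{A single instant and a single separation}

Experiments usually report $\delta=1+D_{LLL}/(\frac45\eps r)$ at one time. A bound on $\delta$ must involve the local slope and the local rate of decay, because the terms of (\ref{khk}) have no fixed sign. In this subsection the flow is smooth, and $u'$, $\lambda$ and $\Rl$ are formed with the instantaneous $E$ and $\eps$. Put
\[
z=\frac{\partial\log D_{LL}}{\partial\log r},\qquad
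\widetilde W=\frac{15}4\int_0^1D_{LL}(ry)\,y^4\dd y,\qquad
-\frac{\partial\log\widetilde W}{\partial t}=\frac{\eps}{\tau E}.
\]
The number $\tau$ is the decay time of the scales below $r$, in units of that of the total energy.

\begin{theorem}
If $z>0$, $0<\tau<\infty$ and $\delta<1$, then the flatness $F=S_4/D_{LL}^2$ at the same $r$ and $t$ satisfies
\begin{equation}
F\,\delta^3\Rl^2\ge61\,\frac{z}{\tau^2}\,(1-\delta)^2 .
\label{instant}
\end{equation}
\end{theorem}

\begin{proof}
The Lemma gives $D_{LL}(ry)\ge y^2D_{LL}(r)$, so $\widetilde W\ge\frac{15}{28}D_{LL}$. With $x=r/\lambda$, eq.~(\ref{khk}) becomes
\[
\delta=\frac{z}{2x^2}\frac{D_{LL}}{u'^2}+\frac{\widetilde W}{\tau E}
\ge\frac{D_{LL}}{u'^2}\Big(\frac a{x^2}+b\Big),\qquad a=\frac z2,\quad b=\frac5{14\tau}.
\]
The Schwarz inequality gives $FD_{LL}^3\ge D_{LLL}^2=144(1-\delta)^2u'^6x^2/\Rl^2$. Hence
\[
F\delta^3\Rl^2\ge144(1-\delta)^2x^2(a/x^2+b)^3 .
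\]
The minimum of $x^2(a/x^2+b)^3$ is $27ab^2/4$, attained at $x^2=2a/b$. The resulting coefficient of $z/\tau^2$ is $6075/98>61$.
\end{proof}

For example, with $z=2/3$, $\tau=1$ and $F=5$, an accuracy of one percent requires $\Rl>2800$. Near the maximum of the dissipation rate the small scales hardly decay, and $\tau$ can be very large or negative. Theorem 4 then says little or nothing, whereas (\ref{finite}) still applies to the run as a whole.

\subsection{Dependence on the order}

In the equation for the $n$th moment, the time derivative has the nominal size $\cS_n/T$ and the transfer term has the nominal size $\cS_{n+1}/\ell$. Let $\theta_n=\ell\cS_n/(T\cS_{n+1})$ be their ratio. The Schwarz inequality $\cS_n^2\le\cS_{n-1}\cS_{n+1}$ shows that $\theta_n$ does not increase with $n$. Theorem 1 bounds $\theta_2$, because $\eps_0T=\frac34u'^2$. For $\Delta<1$ we obtain
\begin{equation}
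\frac{10\,\Delta}{3(1-\Delta)}\ge\theta_2\ge\theta_3\ge\theta_4\ge\cdots\ge\frac{\ell}{2UT},
\end{equation}
where the last bound applies when $|\boldsymbol u|\le U$.

By this measure the non-stationarity is strongest at the lowest order, and a flow that passes the KHK test is nearly stationary at every order. This is a partial answer to the question of ref.~\cite{fongy}. It is partial because $\theta_n$ is built from absolute moments and ignores cancellations in the transfer term.

\subsection{Comparison in a linear model}

The higher moments of a decaying and a forced run can be compared directly when the advecting field is prescribed. Let $\boldsymbol U$ be any smooth solenoidal random field that is stationary in time. Let $\boldsymbol v$ solve the linearly advected equation with pressure~\cite{abbpt},
\[
\partial_t\boldsymbol v+\boldsymbol U\cdot\nabla\boldsymbol v+\nabla q=\nu\nabla^2\boldsymbol v+\boldsymbol f,\qquad\nabla\cdot\boldsymbol v=0 .
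\]
In the decaying run $\boldsymbol f=0$, and $\boldsymbol v(0)$ is a centered Gaussian field with finitely many modes. In the forced run $\boldsymbol f$ is white noise with the same spatial covariance per unit time, and the state is stationary. The initial field and the noise are independent of $\boldsymbol U$. Superscripts d and f denote the two runs.

\begin{theorem}
For every $\nu>0$, every $r$ and every real $n\ge2$,
\begin{equation}
[S^{\rm f}_n(r)]^{2/n}\le\int_0^\infty[S^{\rm d}_n(r,t)]^{2/n}\dd t ,
\label{mink}
\end{equation}
with equality for $n=2$.
\end{theorem}

\begin{proof}
Fix $\boldsymbol U$, the position and the direction. Start a decaying run at time $-t$. Its longitudinal increment at time $0$ is a centered Gaussian variable, with variance $V_t$, say. By Duhamel's formula the forced increment is centered Gaussian with variance $\int_0^\infty V_t\dd t$. Let $c_n$ be the $n$th absolute moment of a standard Gaussian variable. By stationarity,
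\[
S_n^{\rm d}=c_n\av{V_t^{n/2}},\qquad S_n^{\rm f}=c_n\Big\langle\Big(\int_0^\infty V_t\dd t\Big)^{n/2}\Big\rangle .
\]
Minkowski's integral inequality in $L^{n/2}$ gives (\ref{mink}).
\end{proof}

Both ingredients of this representation are standard~\cite{fgv,abcpv}. Now divide (\ref{mink}) by its case $n=2$. The forced value of $S_n^{2/n}/S_2$ is then at most the mean of the decaying value, taken with the weight $S_2^{\rm d}(r,t)\dd t$. On this average the decaying run is at least as intermittent as the forced one, at every order above two. This is the sign found in ref.~\cite{fongy}. The proof does not extend to the Navier-Stokes velocity, which is not independent of its own force.

\section{Finite Reynolds Number Effect on the Scaling Exponents}

Consider a family of decaying flows with $\Rl\to\infty$. Suppose that, at scales $\ell$ which may depend on $\Rl$, the error satisfies $\Delta(\ell)\le C\Rl^{-\gamma}$ with $\gamma>0$. The constants $c$ and $C$ are positive and independent of $\Rl$.

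\begin{corollary}
(a) If $\cS_2(\lambda)\ge c\,u'^2(\lambda/L)^{\zeta_2}$, then $\zeta_2\ge\gamma$.

(b) If $\cS_n(\ell)\le Cu'^n(\ell/L)^{\zeta_n}$ for some $n\ge4$, with $0\le\zeta_n\le n-2$, then
\begin{equation}
\zeta_n\le1+(n-3)(1-\gamma).
\label{zeta}
\end{equation}
\end{corollary}

\begin{proof}
Part (a) follows from (\ref{main}) and $\lambda/L=15/\Rl$. For (b), put $\alpha=n-2-\zeta_n$, so that $0\le\alpha\le2(n-3)$. For large $\Rl$, eq.~(\ref{moment}) gives
\[
\Delta^{n-3}\ge c\,(\ell/L)^\alpha\max(1,\lambda/\ell)^{2(n-3)}\ge c\,(\lambda/L)^\alpha .
\]
Hence $\gamma(n-3)\le\alpha$, which is (\ref{zeta}).
\end{proof}

Suppose that the decay is regular and that $\cS_2(\lambda)$ is comparable to $u'^2(\lambda/L)^{\zeta_2}$. Then (\ref{main}) and (\ref{upper}) show that the smallest error is of exact order $\Rl^{-\zeta_2}$. Lundgren's rate is the case $\zeta_2=2/3$. In particular, the power of $\Rl$ in (\ref{36}) is attained by any regularly decaying flow with Kolmogorov scaling.

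We can now compare the two kinds of turbulence. By (\ref{forced}), forced flows have $\gamma\ge1$ whenever $k_eL$ stays bounded, that is, whenever the normalized dissipation rate does not vanish. By (\ref{zeta}), decaying flows have $\gamma<1$ as soon as $\zeta_n>1$ for a single $n\ge4$. If the decaying values $\zeta_4\ge1.25$ of ref.~\cite{fongy} persist at large $\Rl$, then $\gamma\le0.75$.

Conversely, a decaying flow could obey the 4/5 law as accurately as a forced one only with $\zeta_2\ge1$ and $\zeta_n\le1$ for $n\ge4$. The exponents would have to move in the directions reported in ref.~\cite{fongy}, but all the way to the values typical of shocks.

\section{Summary and Discussion}

We have shown that decay sets a lower limit on the error of the 4/5 law. The limit is the normalized second-order structure function at the Taylor microscale, and regularly decaying flows reach it up to a constant factor. The limit holds for all Leray--Hopf solutions, and it leads to explicit inequalities between the error, the Reynolds number and the structure functions of every order $n\ge3$. The $\Rl^{-2/3}$ rate and the special role of $\lambda$, previously obtained from assumed scaling forms, thereby become bounds that need no such assumption. Stationary flows with large-scale forcing are not subject to this limit, and Theorem 2 shows that their criterion for the 4/5 law fails in decay.

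These results do not decide whether the exponents $\zeta_n$ of decaying and forced Navier-Stokes turbulence are equal at infinite Reynolds number. They show that, as long as some $\zeta_n$ with $n\ge4$ exceeds one, the two flows cannot approach the inertial state at the same rate. The inequalities are also too weak at $\Rl\approx100$ to account for the differences of a few percent measured in ref.~\cite{fongy}. The sign of those differences has been derived here only for linear advection.

\appendix
\section{Derivation of the Energy Budget}

Let $T_{\boldsymbol k}$ be the mean nonlinear energy transfer to the mode $\boldsymbol k$, and put $K(x)=15j_2(x)/x^2$. The function $K(kr)$ is the Fourier transform of
\[
\phi(\boldsymbol y)=\frac{15}{8\pi r^5}\,(r^2-y^2)_+ .
\]
Let $\boldsymbol w$ be the vector increment across $\boldsymbol y$. For a smooth solenoidal field, the Karman-Howarth-Monin identity~\cite{my,dr} states that $\sum K(kr)T_{\boldsymbol k}$ is $-\frac14$ times the integral over $\boldsymbol y$ of the space and ensemble mean of $\nabla\phi\cdot\boldsymbol w|\boldsymbol w|^2$. By (\ref{iso}),
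\[
D_{LLL}+2D_{LTT}=\frac1{3\rho^3}\frac{\partial}{\partial\rho}(\rho^4D_{LLL}),
\]
and therefore
\[
\sum_{\boldsymbol k}K(kr)T_{\boldsymbol k}=\frac{15}{4r^5}\int_0^r\rho^3(D_{LLL}+2D_{LTT})\dd\rho=\frac5{4r}D_{LLL}(r).
\]
Since $g'=3j_2/x$, we have $H(x)=2\int_0^1K(xy)\,y\dd y$. Multiplication by $2r/\ell^2$ and integration over $r\le\ell$ thus give
\begin{equation}
\sum_{\boldsymbol k}H(k\ell)T_{\boldsymbol k}=-\Pi(\ell),\qquad
\sum_{\boldsymbol k}2\nu k^2H(k\ell)E_{\boldsymbol k}=\frac{15\nu}{\ell^2}D_{LL}(\ell),
\label{A1}
\end{equation}
where the second identity is (\ref{iso}).

The multiplier $kH(k\ell)$ is bounded. For each realization, Parseval's identity and the Sobolev inequality give
\[
\sum|HT_{\boldsymbol k}|\le C\|\boldsymbol u\|_4^2\|\boldsymbol u\|_2\le C\|\nabla\boldsymbol u\|_2^2\|\boldsymbol u\|_2 ,
\]
with $C$ depending on $\ell$ and the box. Both sides of the first identity in (\ref{A1}) are thus continuous on $H^1$, and the identity extends to that space. For a Leray--Hopf solution the time integral of the last expression is at most $C\|\boldsymbol u(0)\|_2^3/\nu$, which has a finite mean.

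Each Fourier coefficient of a weak solution is absolutely continuous, and $\dot E_{\boldsymbol k}=T_{\boldsymbol k}-2\nu k^2E_{\boldsymbol k}$. We may therefore multiply by $H(k\ell)$, sum and average, which proves (\ref{budget}). The derivative of $E-W$ is integrable on $(0,\infty)$. Moreover $0\le E-W\le E$, and $\int_0^\infty E\dd t<\infty$ by the energy and Poincar\'e inequalities. Hence $E-W\to0$.

\section{Proof of the Kinematic Inequalities}

We use the following standard facts~\cite{as}. The functions $j_2$ and $j_3$ are positive on $(0,5.7]$. Also $|j_1|\le\sqrt{1+x^2}/x^2$ and $|j_2|\le\int_0^1|P_2(\mu)|\dd\mu<2/5$, where $P_2$ is the Legendre polynomial. The sine integral satisfies $\Si(x)\ge\Si(2\pi)>1.41$ for $x\ge\pi$. We write $\bar g(x)=\int_0^1g(xy)\dd y$, so that $\bar S_2=\frac43\sum E_{\boldsymbol k}\bar g(k\ell)$.

\emph{Bounds on $g$.} The representation $g=\frac32\int_0^1(1-\mu^2)(1-\cos\mu x)\dd\mu$ gives $0\le g\le x^2/10$, and so $0\le H\le1$. The function $g$ increases up to $x=5.7$. Beyond that point $|g-1|\le3\sqrt{1+x^2}/x^3<0.1$. Hence $g\le1.1$.

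\emph{The formula for $W$.} From $(x^3j_2)'=x^3j_1$ we get $1-K(x)=5\int_0^1g(xy)y^4\dd y$. Averaging this to form $H$ gives
\[
1-H(x)=\frac{10}3\int_0^1g(xy)\,y(1-y^3)\dd y .
\]
This proves (\ref{W}) and $1-H\le x^2/28$. Since $y(1-y^3)<0.48$, it also gives $W\le\frac65\bar S_2$.

\emph{$H$ is nonincreasing.} We have $xH'=2(K-H)$. For $x\le5.7$, $K'=-15j_3/x^2<0$, and $H$ is a mean of $K$ over $(0,x)$, so $K\le H$. For $x\ge5.7$, $x^2K<6<9<x^2H$. It follows that $D_{LL}/\ell^2$ is nonincreasing. Hence so is $\bar S_2/\ell^2$, and $\bar S_2\ge D_{LL}/3$.

\emph{The inequality $\bar g\le g$.} Integration gives $x\bar g=x-\frac32(\Si-j_1)$, and so
\[
x(g-\bar g)=3\int_0^xj_2(y)\dd y=\tfrac32(\Si-3j_1).
\]
The middle expression is positive for $x\le5.7$. The last is positive for $x\ge5.7$, where $3|j_1|<0.54$. Thus $\bar S_2\le D_{LL}$. Since $x\bar g'=g-\bar g$, $\bar S_2$ is nondecreasing.

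\emph{The inequality $\bar g\le1-H$.} For $x\ge6$,
\[
x(1-H-\bar g)=\tfrac32(\Si-j_1)-\frac{10g}x\ge\tfrac32(1.41-0.17)-\tfrac{11}6>0 .
\]
For $x\le6$ we use $g=\sum_{m\ge1}(-1)^{m+1}6(m+1)x^{2m}/(2m+3)!$, which gives
\[
1-H-\bar g=\sum_{m\ge1}(-1)^mc_mx^{2m},\qquad
c_m=\frac{6m(2m-3)}{(2m+1)(2m+5)(2m+3)!}.
\]
For $m\ge3$ we have $c_{m+1}x^2/c_m\le\frac{20}9\cdot\frac{36}{110}<1$, so these terms alternate and decrease. Therefore
\[
1-H-\bar g\ge x^2\Big(\frac1{420}+\frac{x^2}{18900}-\frac{x^4}{517440}\Big).
\]
The bracket is concave in $x^2$ and positive at $x=0$ and $x=6$, hence positive between. This proves $W\ge\frac34\bar S_2$ and completes the Lemma.

\section{An Exact Decaying Solution}

Shear flows of the following form, and their dissipation on the time scale $\nu^{-1/3}$, are classical~\cite{dm,ry}. The solution in Theorem 2 has constant pressure and velocity $(\mathrm e^{-\nu t}\sin y,\,0,\,A\vartheta)$, where
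\[
\vartheta=\operatorname{Re}\big[a(y,t)\,\mathrm e^{\mathrm ix-\mathrm i\varphi\sin y}\big],\qquad
\varphi=\frac{1-\mathrm e^{-\nu t}}\nu ,
\]
and
\begin{equation}
\partial_ta=\nu\big[(\partial_y-\mathrm i\varphi\cos y)^2-1\big]a,\qquad a(y,0)=1 .
\label{C1}
\end{equation}

Put $t=\nu^{-1/3}s$ with $s$ bounded, and let $a_0=\exp(-\nu\cos^2y\int_0^t\varphi^2\dd t')$. The $y$-derivatives of $a_0$ are bounded, so $a_0$ satisfies (\ref{C1}) up to a remainder $O(\nu(1+t))$. The evolution (\ref{C1}) contracts the $L^2$ norm. Hence $\|a-a_0\|_2=O(\nu^{1/3})$, and $a\to\exp(-\frac13s^3\cos^2y)$ in $L^2$, uniformly for bounded $s$.

It follows that $E\to\frac14[1+A^2m(s)]$, where $m(s)$ is the mean over $y$ of $\exp(-\frac23s^3\cos^2y)$. The function $m$ decreases strictly from $1$ to $0$. The half-life is thus $T=(s_*+o(1))\nu^{-1/3}$, with $m(s_*)=\frac12(1-A^{-2})$. For $A\ge2$ the number $s_*$ lies in a fixed compact subset of $(0,\infty)$. By (\ref{defs}),
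\[
\lambda=(\beta+o(1))\,\nu^{1/3},\qquad\beta=\sqrt{20s_*},
\]
and $\Rl\to\infty$.

Now take a separation $\rho\lambda\boldsymbol n$, with $0\le\rho\le1$ and $|\boldsymbol n|=1$. The increment of the first velocity component is $O(\lambda)$. The phase of $\vartheta$ changes by $-\beta s\rho n_2\cos y+o(1)$. Hence $D_{LL}(\rho\lambda,t)$ converges, uniformly in $\rho$ and $s$, to the mean over $y$ and $\boldsymbol n$ of
\[
A^2n_3^2\,\exp\big(-\tfrac23s^3\cos^2y\big)\,\big[1-\cos(\beta s\rho n_2\cos y)\big].
\]
Averaging over $\rho$ and over $s\le s_*$ shows that $\cS_2(\lambda)/A^2$ tends to a positive continuous function of $s_*$. Since $u'^2=(1+A^2)/6$, the limit of $\cS_2(\lambda)/u'^2$ is bounded below independently of $A\ge2$. Theorem 2 follows from (\ref{main}).

\end{document}
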